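\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\scrH}{{\mathscr{H}}}
\newcommand{\scrO}{{\mathscr{O}}}
\newcommand{\scrP}{{\mathscr{P}}}
\newcommand{\bn}{{\mathbf{n}}}
\newcommand{\bt}{{\mathbf{t}}}
\newcommand{\bv}{{\mathbf{v}}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sa}{semi-algebraic}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}

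\begin{document}

\title{The moment problem without bounded polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plaumann and Scheiderer showed that the moment problem of a regular \sa\ set of dimension at least two is not finitely solvable if the set has a compatible toric completion and carries no non-constant bounded polynomial. We determine what happens in the plane when both hypotheses are dropped. A finitely generated preordering describing a regular set $S\subset\R^2$ solves the moment problem if and only if it does so on every curve and the cone of non-negative polynomials on $S$ is not totally stable. In particular, the moment problem for the set of Mondal and Netzer is finitely solvable, and the theorem of Plaumann and Scheiderer becomes false without its toric hypothesis in every dimension $\ge2$. We also show that our criterion fails in $\R^3$.
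\end{abstract}

\maketitle

\section*{Introduction}

A linear functional $L$ on the polynomial ring is given by a measure on a closed set $S\subset\R^n$ precisely when it is non-negative on the cone $\scrP(S)$ of polynomials that are non-negative on $S$. This condition is hard to test. One says that the moment problem for $S$ is \emph{finitely solvable} if it can be replaced by the conditions $L(g_if^2)\ge0$, where $f$ is arbitrary and $g_0=1,g_1,\dots,g_r$ are fixed elements of $\scrP(S)$.

For unbounded \sa\ sets there are two general principles. If the ring $B(S)$ of polynomials bounded on $S$ is larger than $\R$, Schm\"udgen's fibre theorem \cite{sm2} reduces the question to smaller dimension. If $\scrP(S)$ is \emph{totally stable}, which means that the degree of a sum of elements of $\scrP(S)$ bounds the degrees of the summands, and if $\dim S\ge2$, then the moment problem is not finitely solvable, by a theorem of Scheiderer \cite{sc2}.

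Plaumann and Scheiderer \cite[Thm.~5.5]{ps} proved that one of the two principles applies whenever $S$ is regular and has a compatible toric completion. For such $S$ of dimension at least two, $B(S)=\R$ therefore excludes finite solvability. This extended results of Powers--Scheiderer \cite{pws} and Netzer \cite{ne}. On the other hand, Mondal and Netzer \cite{mn} found regular sets in $\R^2$ to which neither principle applies, and left their moment problem open. As far as we know, it has not been decided since. The purpose of this paper is to close the gap between the two principles in the plane. Our results are as follows.

(1) Let $T$ be a finitely generated preordering describing a regular set $S\subset\R^2$. \emph{Then $T$ solves the moment problem if and only if $\scrP(S)$ is not totally stable and the restriction of $T$ to every curve solves the moment problem} (Theorem~\ref{main}). The first condition can be read off from an intersection matrix. The second is one-dimensional, of the kind studied in \cite{sc1} and \cite{pl}, and if $B(S)=\R$ it has to be checked on a single curve only. The same holds on every non-singular affine surface with a tree of rational curves at infinity.

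(2) For the set of Mondal and Netzer this curve is empty. \emph{Its moment problem is solved by every finitely generated preordering describing it}, although only the constants are bounded on it (Example~\ref{mnex}). We obtain regular sets in $\R^n$ with $B(S)=\R$ and finitely solvable moment problem for all $n\ge2$ (Corollary~\ref{alldim}).

(3) Both results come from a fibre theorem in which the bounded functions are transcendental (Theorem~\ref{fibre}). If neither principle applies, $S$ is relatively compact in a surface $U$ without non-constant regular functions. We show that $U$ is nevertheless a modification of a Stein space, as in Serre's example \cite[VI.3]{ha}, and that every functional which is non-negative on $T$ extends to the holomorphic functions on $U$.

The geometric step follows the method of Ueda \cite{ue}, who treated complements of smooth curves. Koike \cite{ko} extended Ueda's construction to reduced nodal curves whose dual graph is a tree and whose obstruction class is non-zero on each component. Our divisors are in general not reduced, and after passing to a covering we can assume neither condition. We also need control of the growth. The weaker Hartogs property of $U$ is a case of a theorem of Feklistov \cite{fe}.

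(4) It is natural to hope that in any dimension the only obstructions to finite solvability are curves and totally stable subvarieties. \emph{This is false in $\R^3$} (Theorem~\ref{counter}). The new obstruction comes from a badly approximable point on an elliptic curve.

As in \cite[Sect.~5]{ps}, we work with regular sets. We do not obtain a criterion for arbitrary plane sets, nor a replacement for it in higher dimension.

\section{Moment problems and compatible completions}

We fix notation and collect the known results that will be used.

\begin{lab}\label{basics}
Let $V$ be an affine $\R$-variety. Varieties, and curves in particular, are reduced but may be reducible. For a closed \sa\ set $S\subset V(\R)$, let $B_V(S)$ and $\scrP_V(S)$ consist of the elements of $\R[V]$ that are bounded, resp.\ non-negative, on $S$. We call $S$ \emph{regular} if it is non-empty and is the closure of its interior.

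A finitely generated preordering $T\subset\R[V]$ \emph{describes} the set $S(T)$ on which all its elements are non-negative. Let $T^\vee$ be the cone of linear functionals that are non-negative on $T$. Then $T$ \emph{solves the moment problem}, or \emph{has} (SMP), if every $L\in T^\vee$ is non-negative on $\scrP_V(S(T))$. By Haviland's theorem this says that every $L\in T^\vee$ is given by a measure on $S(T)$. The moment problem for $S$ is finitely solvable if and only if some $T$ describing $S$ has (SMP). See \cite{ma} for background. If $C\subset V$ is a closed subvariety, $T|_C$ denotes the image of $T$ in $\R[C]$. We note three standard facts.
\begin{itemize}
\item[(a)] If $L\in T^\vee$ and $L(f^{2^k})=0$ for some $k\ge1$, then $L$ vanishes on the ideal $(f)$, by the Cauchy--Schwarz inequality. By the Positivstellensatz, this applies to every $f$ vanishing on $S(T)$. In particular, $T$ has (SMP) if $S(T)$ has at most one point.
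\item[(b)] If $T$ has (SMP), so has $T|_C$, since a measure annihilating the ideal of $C$ is supported on $C$.
\item[(c)] The cone $\scrP_V(S)$ is \emph{totally stable} if, whenever a sum of its elements is confined to a finite-dimensional space, the summands are confined to another. In this case, for fixed $p\in\scrP_V(S)$, the $f\in\R[V]$ with $|f|\le cp$ on $S$ for some $c>0$ form a finite-dimensional space, since $2cp=(cp+f)+(cp-f)$. If $V$ is irreducible and $S$ is Zariski dense, it follows that $B_V(S)=\R$.
\end{itemize}
\end{lab}

\begin{thm}[Schm\"udgen \cite{sm2}]\label{schm}
Let $h_1,\dots,h_r\in B_V(S(T))$. If the restriction of $T$ to each fibre of $(h_1,\dots,h_r)$ over a real point has \textup{(SMP)}, then $T$ has \textup{(SMP)}.\qed
\end{thm}

\begin{thm}[{Scheiderer \cite{sc2}, see \cite[Thm.~5.2]{ps}}]\label{sche}
If $V$ is irreducible, $S$ is regular of dimension at least $2$ and $\scrP_V(S)$ is totally stable, then no finitely generated preordering describing $S$ has \textup{(SMP)}.\qed
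\end{thm}

\begin{lab}\label{compl}
Let $V$ be a non-singular, geometrically irreducible affine surface, and let $S\subset V(\R)$ be regular. By \cite[Thms.~1.2, 1.3]{ps}, there is a non-singular projective completion $X$ of $V$ compatible with $S$. If $D$ is the union of the components of $X\setminus V$ that miss $\ol S$, then $B_V(S)=\scrO(X\setminus D)$. Let $A_D$ be the intersection matrix of the components of $D$. If $A_D$ is negative definite (or $D$ is empty), then $\scrP_V(S)$ is totally stable \cite[Prop.~5.4]{ps}. If $B_V(S)=\R$, then $A_D$ is negative semidefinite \cite[Cor.~3.5]{ps}.

We say that $V$ is \emph{of tree type} if the boundary of $V_\C$ in a simple normal crossing completion is a tree of rational curves. This property is unaffected by blowing up, so it is independent of the completion. The affine plane is of tree type.

Let $F\ne0$ be an effective divisor on a non-singular complex projective surface, with support $Y$ and complement $U$. We consider the following condition.
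\begin{center}
\begin{tabular}{lp{0.8\textwidth}}
(H)&\emph{$Y$ is a connected tree of rational curves with simple normal crossings, $F\cdot Y_i=0$ for every component $Y_i$ of $Y$, and all regular functions on $U$ are constant.}
\end{tabular}
\end{center}
\end{lab}

\begin{lem}\label{getF}
Let $V$ be of tree type and $S$ regular. Assume that $B_V(S)=\R$ and that $A_D$ is not negative definite. After blowing up $X$ outside $V$, there is a divisor $F$ on $X_\C$ satisfying \textup{(H)} whose support $Y$ misses $V$ and $\ol S$. Moreover $Y$ is equal to its complex conjugate or disjoint from it.
\end{lem}

\begin{proof}
The matrix $A_D$ is negative semidefinite and singular, with non-negative entries off the diagonal. If $(m_i)\ne0$ is an integer vector in its kernel, then $(|m_i|)$ has non-negative square, so it lies in the kernel too. This gives an effective real divisor having intersection number zero with each of its components. Blow up over $\R$ until the boundary of $V_\C$ has simple normal crossings, pull the divisor back, and let $F$ be one of its connected components over $\C$. Regular functions on $U$ lie in $B_V(S)\otimes\C=\C$.
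\end{proof}

\section{Plurisubharmonic functions at infinity}\label{sec:psh}

In this section $X$ is a non-singular complex projective surface with a K\"ahler form $\omega_X$, and $F=\sum m_iY_i$ satisfies (H). Let $\sigma$ be the canonical section of $\scrO(F)$, and let $\|\sigma\|$ be its length in a smooth metric. We put $dd^c=i\ddb$ and abbreviate plurisubharmonic to psh.

\begin{prop}\label{weights}
There is a continuous psh exhaustion $\rho$ of $U$ that is smooth and strictly psh outside a compact set, and a K\"ahler form $\omega=a\omega_X+dd^cg_0$ on $U$, with $a>0$ and $g_0$ smooth and bounded, such that the following holds. Given $M,k_0>0$, $c\in\R$ and a compact set $K\subset U$, there are $k\ge k_0$ and a continuous function $\psi\ge0$ on $U$ with
\[
dd^c\psi\ge-\omega,\qquad\psi=M\max(\rho-c,0)\text{ on }K,\qquad\psi+k\log\|\sigma\|\text{ bounded}.
\]
\end{prop}

The proof needs some preparation. Neighbourhoods of $Y$ will be shrunk without further mention. We may assume $\gcd(m_i)=1$. Note that $Y$ is reducible, since a smooth rational curve of square zero is a fibre of a ruling, which (H) excludes.

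\begin{lab}
We first make $F$ reduced. Let $m$ be a common multiple of the $m_i$, and let $W$ be a neighbourhood of $Y$ that retracts onto it by deformation. Since $c_1(F)$ vanishes on $W$, we have $\scrO(F)|_W=\exp\eta$ with $\eta\in H^1(W,\scrO)$. The line bundle $N=\exp(\eta/m)$ is trivial on $Y$, because $H^1(Y,\scrO_Y)=0$. Let $\wt W$ be the normalization of $\{\nu\in N\colon\nu^m=\sigma\}$. This is a cyclic covering of $W$, unramified outside $Y$. The meridians of the $Y_i$ generate its group, so the preimage $\wt Y$ of $Y$ is connected.

Over a smooth point of $Y$, the surface $\wt W$ is smooth and $\nu$ vanishes simply on $\wt Y$. Over a node we normalize $w^m=x^ay^b$. Write $a=da'$, $b=db'$ with $d=\gcd(a,b)$, and $m=da'b'k$. Up to constant factors, each branch of the normalization is
\[
z_1z_2=w^k,\qquad x=z_1^{b'},\quad y=z_2^{a'}.
\]
Thus $\wt Y=\{\nu=0\}$ is a reduced nodal curve with smooth components $C_i$. We orient its dual graph: a node $e$ leads from the component with coordinate $z_1$ to the one with coordinate $z_2$.

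For each node $e$ take such a chart $W_e$, with exponent $k_e$ and $|z_1|,|z_2|<1$, these charts being disjoint. Let $C_i^\circ$ be $C_i$ without the discs of radius $\frac14$ around the nodes. By Siu's theorem \cite{si}, the Stein curve $C_i^\circ$ has a neighbourhood $W_i$ with a holomorphic retraction onto it, which we use to extend functions from $C_i^\circ$ to $W_i$. The index $j$ will run over both kinds of charts. Their overlaps are disjoint neighbourhoods of annuli.

Dividing $\nu$ by local frames of $N$ that extend a fixed trivialization on $Y$, we get equations $w_j$ for $\wt Y$ with $w_i/w_e=1$ on $\wt Y$. We allow ourselves to multiply $w_j$ by a unit which is $1$ on $\wt Y$, adjusting $z_2$ so that $z_1z_2=w_e^{k_e}$ remains true.
\end{lab}

\begin{lem}\label{type}
There are $n\ge1$ and a choice of the $w_j$ such that the differences $w_i^{-n}-w_e^{-n}$ are holomorphic and define a non-zero class in $H^1(\wt Y,\scrO_{\wt Y})$.
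\end{lem}

\begin{proof}
This is Ueda's procedure. The differences are holomorphic if and only if $w_i/w_e\equiv1\pmod{w_e^n}$, which holds for $n=1$. If their class is zero, they equal $f_i-f_e$ on $\wt Y$ with $f_j$ holomorphic on $W_j$. Replacing $w_j$ by $w_j(1-f_jw_j^n)^{-1/n}$ gives the congruence for $n+1$.

Suppose that this goes on forever. Then for each $l\ge1$ and a suitable choice of the $w_j$, the functions $w_j^{-lm}$ have the same principal parts on overlaps. Their leading terms are invariant under the covering group. Averaging therefore gives a section of $\scrO_X(lF)/\scrO_X$ with polar divisor exactly $lF$. It follows that $h^0(\scrO_X(lF)/\scrO_X)\ge l$, hence $h^0(\scrO_X(lF))\ge l-h^1(\scrO_X)$. This contradicts (H).
\end{proof}

\begin{lab}\label{logco}
Outside $\wt Y$ we use holomorphic coordinates $(\zeta,\log w_j)$, where $\zeta$ is a local coordinate of $C_i^\circ$ on $W_i$, and $\zeta=\log z_1$ on $W_e$. Lengths and areas refer to a metric $\omega_{\log}$ pulled back from a smooth hermitian metric on $T_X(-\log Y)$. In these coordinates it is uniformly equivalent to the euclidean metric and has bounded derivatives. In this section, \emph{an estimate written with $O(\cdot)$ includes all derivatives in these coordinates}. The letters $C,c$ denote positive constants, which may depend on the order of the derivative, also when they occur as exponents.

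On an overlap, let $z$ be the one of $z_1,z_2$ that is a coordinate on the annulus. Let $\chi(|z|)$ be a cutoff function equal to $0$ for $|z|\le\frac13$ and to $1$ for $|z|\ge\frac12$. Let $G$ be the union of the zones $\frac13\le|z|\le\frac12$. The formula $w=w_e+\chi(w_i-w_e)$ glues the $w_j$ to a smooth function $w$. Put
\[
\tau=-\log|w|,\qquad\tau_j=-\log|w_j|,\qquad\epsilon=|w|^n,
\]
so that $w/w_j=1+O(\epsilon)$. For small $t\ne0$, the level surface $\Sigma_t=\{w=t\}$ is compact and connected. It consists of pieces close to the $C_i^\circ$, joined by cylinders of length comparable to $\tau$. Fix a function $\mu=O(1)$ that is comparable to $1$ on $W_i$ and to $|z_1|+|z_2|+\tau^{-1}$ on $W_e$. Then
\[
\mu\ge c\tau^{-1},\qquad\int_{\Sigma_t}\mu\le C.
\]

Let $\bt,\bn$ be a local unitary frame of $(1,0)$-vectors with $\bt w=0$, and put $\Lambda f=\ddb f(\bt,\bar\bt)$. Let $\Delta$ be the Laplacian along the surfaces $\Sigma_t$. Outside $G$ these are complex curves, and we normalize $\Delta$ so that $\Delta=\Lambda$ there. On $G$ we have $\bt=\partial_\zeta/|\partial_\zeta|+O(\epsilon)$, and the differential operator $\Lambda-\Delta$ has coefficients $O(\epsilon)$. We write $\langle q\rangle$ for the mean value of a function $q$ on $\Sigma_t$.
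\end{lab}

\begin{lem}\label{poisson}
If $q=O(|w|^b)$ with $b\ge0$, then $\Delta g=q-\langle q\rangle$ has a solution $g=O(|w|^b\tau^C)$, which is real if $q$ is real.
\end{lem}

\begin{proof}
Take the solution with mean zero on each $\Sigma_t$. It depends smoothly on $t$. The surfaces $\Sigma_t$ are connected, of uniformly bounded geometry and of area at most $C\tau$. Their Cheeger constant is therefore at least $c\tau^{-1}$, and their first eigenvalue at least $c\tau^{-2}$. This bounds $g$ in $L^2$, and local elliptic estimates bound all derivatives along $\Sigma_t$.

For the other derivatives, let $\vartheta$ be the orthogonal lift of one of the two real coordinate fields of $\log t$. The commutator $[\Delta,\vartheta]$ is a differential operator along the $\Sigma_t$ with coefficients $O(1)$. Differentiating $\Delta g=q-\langle q\rangle$ and $\langle g\rangle=0$ thus bounds $\Delta(\vartheta g)$ and $\langle\vartheta g\rangle$ by quantities already estimated. The claim follows by induction on the number of such derivatives.
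\end{proof}

The next lemma corrects $w_j^{-n}$ to a global function that is almost harmonic along the $\Sigma_t$, but not almost holomorphic.

\begin{lem}\label{ulem}
There is a smooth complex function $u$ on $\wt W\setminus\wt Y$ with $u=w_j^{-n}+O(1)$ in each chart, and such that
\[
|\ddb u|\le C\tau^{-2},\qquad|\Lambda u|\le C\epsilon\tau^{-2}\mu,\qquad|\bt u|\le C\mu,\qquad\int_{\Sigma_t}|\bar\bt u|^2\ge c\tau^{-1}.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} By Hodge theory, the cocycle of Lemma \ref{type} is a coboundary of harmonic functions on each $C_i$. So there are harmonic functions $h_i$ on $C_i^\circ$, and $h'_e(z_1)$, $h''_e(z_2)$ on the two discs at $e$, such that $w_i^{-n}-w_e^{-n}$ equals $h_i-h'_e$, resp.\ $h_i-h''_e$, on the annuli. Their $\bar\partial$-derivatives glue to an antiholomorphic form $\bar\alpha_i$ on $C_i$. Put $c_e=h'_e(0)-h''_e(0)$. Since the class is non-zero, either some $\alpha_i$ is non-zero, or $(c_e)$ is not a coboundary on the dual graph.

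\emph{Step 2.} We remove the jumps $c_e$. Let $\gamma=(\gamma_e)$ be a complex $1$-cycle on the graph. By the cycle condition there are harmonic functions $h_i^\gamma$ on $C_i$ minus the nodes, linear in $\gamma$, with singular part $\gamma_e\log|z_1|$ at outgoing and $-\gamma_e\log|z_2|$ at incoming nodes. Let $(a_i)$ be constants with sum zero. For a node $e$ from $i$ to $i'$, the functions
\[
p_e=h'_e+h_i^\gamma-\gamma_e\log|z_1|+a_i,\qquad q_e=h''_e+h_{i'}^\gamma+\gamma_e\log|z_2|+a_{i'}
\]
are harmonic on the two discs. For a large parameter $\tau$, consider the linear system
\begin{equation}\label{kirch}
k_e\tau\gamma_e=p_e(0)-q_e(0)=c_e+\ell_e(\gamma)+a_i-a_{i'},
\end{equation}
in which the $\ell_e$ are fixed linear forms. The map $(\gamma,a)\mapsto(k_e\gamma_e-a_i+a_{i'})_e$ is injective, as one sees by pairing with $\bar\gamma$. By a dimension count it is bijective. So \eqref{kirch} has a unique solution, and $\tau\gamma$ and $a$ are convergent power series in $1/\tau$. Moreover $\lim\tau\gamma\ne0$ unless $(c_e)$ is a coboundary. Define
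\begin{align*}
u_i&=w_i^{-n}-h_i-h_i^\gamma-a_i,\\
u_e&=w_e^{-n}-\gamma_e\log|z_1|-p_e(z_1)-q_e(z_2)+q_e(0),
\end{align*}
where $\gamma$ and $a$ are evaluated at $\tau_j$ in the chart $W_j$.

Each $u_j$ is harmonic on the level curves of $w_j$, and $u_j=w_j^{-n}+O(1)$, since $|\log|z_1||\le C\tau$. The first and second derivatives of $\gamma$ and $a$ with respect to $\tau$ are of order $\tau^{-2}$ and $\tau^{-3}$. They multiply pluriharmonic functions, and $\tau_j$ is pluriharmonic. Hence $|\ddb u_j|\le C\tau^{-2}$. Clearly $|\partial_\zeta u_j|\le C\mu$.

\emph{Step 3.} On an overlap we use the coordinates of $W_e$. Replacing $\tau_i$ by $\tau_e$ changes $u_i$ by $O(\epsilon\tau^{-2})$. Let $\delta$ be the difference $u_i-u_e$ after this replacement. Then $\delta$ is an affine-linear expression in $\gamma(\tau_e)$ whose coefficients are pluriharmonic functions vanishing on $\wt Y$. On the $z_1$-annulus this is immediate from the definitions. On the $z_2$-annulus it follows from \eqref{kirch} and $\log|z_1|=-k_e\tau_e-\log|z_2|$.

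So $\delta=O(|w|)$, and $\delta$ is harmonic on each annulus $w_e=t$. Its flux through that annulus is zero: the flux of a pluriharmonic function is the period of a closed form, so it can be computed on $\wt Y$. Consequently
\[
q_1=(\chi\delta)_{\zeta\bar\zeta}/|\partial_\zeta|^2
\]
is $O(|w|)$, is supported in $G$, and has integral zero over each annulus $w_e=t$. Since $w/w_e=1+O(\epsilon)$, we get $|\langle q_1\rangle|\le C\epsilon|w|$.

Glue the $u_j$ by $u_0=u_e+\chi(u_i-u_e)$. Then $|\ddb u_0|\le C\tau^{-2}$ and $|\bt u_0|\le C\mu$. Outside $G$ we have $\Lambda u_0=0$, and on $G$ we have $|\Lambda u_0-q_1|\le C\epsilon\tau^{-2}$. By Lemma \ref{poisson}, choose $g_1=O(|w|\tau^C)$ with $\Delta g_1=q_1-\langle q_1\rangle$. Then $|\Lambda g_1-q_1|\le C\epsilon|w|\tau^C$. So $u=u_0-g_1$ satisfies the first three inequalities.

If $\alpha_i\ne0$, then $|\bar\bt u|\ge c$ over a fixed disc in $C_i^\circ$. Otherwise $|\gamma_e|\ge c\tau^{-1}$ for some $e$. On the middle third of the corresponding cylinder we have $|z_1|,|z_2|\le|w|^{1/3}$, hence $|\bar\bt u|\ge c\tau^{-1}$, and this region has area at least $c\tau$. In both cases the last inequality follows.
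\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}]
For a $(1,0)$-vector $\bv=b\bn+b'\bt$, put
\[
P=|\bv u|,\qquad P'=|\bar\bv u|,\qquad Q=|b'|,\qquad H(f)=\ddb f(\bv,\bar\bv).
\]
The quantities $|\bn u|$, $|u|$ and $\epsilon^{-1}$ are comparable, and $\bar\partial u=O(1)$. So Lemma \ref{ulem} gives
\begin{gather}
|b|\le C|u|^{-1}(P+\mu Q),\quad P'\le C(Q+|b|),\quad P'^2\ge\tfrac12|\bar\bt u|^2Q^2-C|b|^2,\label{e1}\\
|u|\,|H(u)|\le C\tau^{-2}\bigl(\mu Q^2+PQ+|u|^{-1}P^2\bigr).\label{e2}
\end{gather}
For real $p$, the chain rule shows that
\begin{equation}\label{e3}
\Bigl||u|^{2-2p}H(|u|^{2p})-p^2(P^2+P'^2)\Bigr|\le2|p(p-1)|PP'+2|p|\,|u|\,|H(u)|.
\end{equation}

Take $p=\frac34$, and use $\tau^{-2}PQ\le\tau^{-1}P^2+\tau^{-3}Q^2$ and $\mu\ge c\tau^{-1}$. Near $\wt Y$ we obtain
\[
|u|^{1/2}H(|u|^{3/2})\ge\tfrac38(P^2+P'^2)-\tfrac32|u|\,|H(u)|\ge\tfrac14P^2+qQ^2,
\]
where $q=\frac18|\bar\bt u|^2-C\tau^{-2}\mu=O(1)$. Now $\int_{\Sigma_t}q\ge c\tau^{-1}-C\tau^{-2}$, so $\langle q\rangle\ge c\tau^{-2}$. Choose a real $g=O(\tau^C)$ with $\Delta g=\langle q\rangle-q$, and put
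\[
\rho=|u|^{3/2}+|u|^{-1/2}g.
\]
By the product rule and \eqref{e1}--\eqref{e3}, $|u|^{1/2}H(|u|^{-1/2}g)$ differs from $(\Delta g)Q^2$ by at most $C\tau^C|u|^{-1}(P^2+Q^2)$. Therefore $|u|^{1/2}H(\rho)\ge\frac18P^2+c\tau^{-2}Q^2$, and $\rho$ is strictly psh near $\wt Y$.

Next put $r=\log|u|+|u|^{-1/4}$. We have $|u|^2H(\log|u|)\ge-PP'-|u|\,|H(u)|$. Together with \eqref{e3} for $p=-\frac18$, this gives
\[
|u|^2H(r)\ge\tfrac1{64}|u|^{-1/4}P^2-C\bigl(Q^2+PQ+|u|^{-1}P^2\bigr)\ge-C|u|^{1/4}Q^2.
\]
Thus $dd^cr\ge-C|u|^{-7/4}\omega_{\log}$.

Average $\rho$ and $r$ over the covering group, so that they become functions on $W\setminus Y$. Put $R=\|\sigma\|^{-n/m}$, which is comparable to $|u|$. Then $\rho$ is comparable to $R^{3/2}$, and $|r-\log R|\le b_0$ for a constant $b_0$. The maximum of $\rho$ and a large constant extends to the required exhaustion of $U$.

Let $\sigma_i$ be the canonical section of $\scrO(Y_i)$, normed so that $x_i=-\log\|\sigma_i\|^2\ge1$, and put $g_0=\sum_i1/x_i$. We have
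\[
dd^c(1/x_i)=2x_i^{-3}\,i\partial x_i\wedge\bar\partial x_i-x_i^{-2}dd^cx_i,
\]
and $dd^cx_i$ extends smoothly to $X$. For large $a$, the form $\omega=a\omega_X+dd^cg_0$ is therefore K\"ahler and at least $c\tau^{-3}\omega_{\log}$ near $Y$. Hence $dd^cr\ge-R^{-5/3}\omega$ near $Y$.

Finally let $M,k_0,c,K$ be given, and put $\psi_0=M\max(\rho-c,0)$. For large $R_0$, let
\[
R_1=e^{2b_0+1}R_0,\qquad k=C_1MR_0^{3/2},\qquad\psi_1=k(r-\log R_0-b_0).
\]
Then $\psi_1\le0<\psi_0$ where $R=R_0$, and $\psi_1\ge k$ where $R\ge R_1$. For a suitable $C_1$, independent of $R_0$, we have $k>\psi_0$ where $R=R_1$. Since $\frac32<\frac53$, we also have $dd^c\psi_1\ge-\omega$ on $\{R\ge R_0\}$ once $R_0$ is large. Let $\psi$ be $\psi_0$ for $R\le R_0$, $\max(\psi_0,\psi_1)$ for $R_0\le R\le R_1$, and $\psi_1$ for $R\ge R_1$. For large $R_0$ it has all the stated properties.
\end{proof}

\begin{cor}\label{stein}
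The surface $U$ contains only finitely many irreducible complete curves, and their intersection matrix is negative definite. Let $E$ be their union. There is a proper holomorphic map $U\to\C^l$ whose non-empty fibres are points or connected components of $E$.
\end{cor}

\begin{proof}
By Grauert's theorems \cite{gr1}, \cite{gr2}, a complex surface with an exhaustion that is strictly psh outside a compact set is obtained from a Stein space by replacing finitely many points with connected curves of negative definite intersection matrix. The Stein space has a proper injective holomorphic map to some $\C^l$ by \cite{na}.
\end{proof}

\section{Extension of positive functionals}\label{sec:ext}

\begin{lab}\label{setup}
Let $V,S,X,F$ be as in Lemma \ref{getF}. The conjugate $\bar F$ has square zero, so it cannot lie in $U$, by Corollary \ref{stein}. Hence $Y$ and $U$ are defined over $\R$, and replacing $F$ by $F+\bar F$ we may assume the same for $F$.

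By Goodman's theorem \cite[II.4.2]{ha}, there is an effective ample divisor $A$ with support $X\setminus V$. We may assume that it is real and that $A$ and $A+F$ are very ample. Choose real bases $s=(s_j)$ of $H^0(X,A)$ and $t=(t_i)$ of $H^0(X,A+F)$, where $s$ contains $1$ and $t$ contains $s$. These are tuples in $\R[V]$. On $V(\C)$ put
\[
\omega_X=dd^c\log|s|^2,\qquad\beta=|t|/|s|\ge1.
\]
Then $\omega_X$ extends to a K\"ahler form on $X(\C)$, and $\beta$ to a smooth function on $U(\C)$ comparable to $\|\sigma\|^{-1}$. In particular $\beta$ is bounded on $S$.

Let $\Gamma_n\subset\scrH_n$ be the spaces of regular, resp.\ holomorphic, sections of $\scrO(nA)$ on $U(\C)$, viewed as functions on $V(\C)$. We give $\scrH_n$ the seminorms $\sup_K|f|/|s|^n$, for $K\subset U(\C)$ compact. The inclusions $\scrH_n\subset\scrH_{n+1}$, multiplication and complex conjugation are continuous. The union of the $\Gamma_n$ is $\C[V]$. We denote the union of the $\scrH_n$ by $\scrH$.
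\end{lab}

\begin{lab}\label{L2}
We use two $L^2$ theorems on the Stein surface $V(\C)$. Integrals refer to the volume form of $\omega_X$. Let $\varphi$ be a continuous function with $dd^c\varphi+\mathrm{Ric}(\omega_X)\ge\omega_X$.
\begin{itemize}
\item[(a)] (H\"ormander's estimate, see \cite{de}.) A $\bar\partial$-closed $(0,1)$-form $\eta$ with $I=\int|\eta|^2e^{-\varphi}<\infty$ equals $\bar\partial v$ for some $v$ with $\int|v|^2e^{-\varphi}\le I$.
\item[(b)] (Skoda's division theorem \cite{sk}, \cite{de}.) Let $f$ and $h=(h_i)$ be holomorphic with $I=\int|f|^2|h|^{-8}e^{-\varphi}<\infty$. Then $f=\sum h_if_i$ with holomorphic $f_i$ satisfying $\sum\int|f_i|^2|h|^{-6}e^{-\varphi}\le3I$.
\end{itemize}

Take $\rho$ and $\omega=a\omega_X+dd^cg_0$ from Proposition \ref{weights}, and fix $n_0\ge1$ with $(n_0-4-a)\omega_X+\mathrm{Ric}(\omega_X)\ge\omega_X$. A \emph{weight of slope $k$} is a continuous function $\psi\ge0$ on $U(\C)$ with $dd^c\psi\ge-\omega$ for which $\psi-k\log\beta$ is bounded. For $n\ge n_0$, the function $\varphi=(n-4)\log|s|^2+g_0+\psi$ satisfies the above hypothesis. Put
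\[
\|f\|_\psi^2=\int|f|^2|t|^{-8}e^{-\varphi}=\int|f|^2|s|^{-2n}\beta^{-8}e^{-g_0-\psi}.
\]
Square integrable holomorphic functions extend across divisors. So the holomorphic functions of finite norm on $V(\C)$ are sections of $\scrO(nA+lF)$ on $X(\C)$, for some $l$ depending on $k$. By GAGA they form a \emph{finite-dimensional subspace of $\Gamma_n$}. Each element of $\Gamma_n$ has finite norm if $k$ is large.
\end{lab}

\begin{prop}\label{dense}
For $n\ge n_0$, the space $\Gamma_n$ is dense in $\scrH_n$.
\end{prop}

\begin{proof}
Let $f\in\scrH_n$ and $c\in\R$. Choose a smooth function $\chi$ with compact support in $U(\C)$ that equals $1$ on $\{\rho\le c+1\}$. For $M>0$, Proposition \ref{weights} gives a weight $\psi$ equal to $M\max(\rho-c,0)$ on the support of $\chi$. Apply \ref{L2}(a) with $\varphi+4\log|t|^2$ to find $v$ with $\bar\partial v=f\bar\partial\chi$ and $\|v\|_\psi^2\le Ce^{-M}$, where $C$ is independent of $M$. Then $\chi f-v$ is holomorphic of finite norm, so it lies in $\Gamma_n$. For $M\to\infty$ it tends to $f$ in $L^2$ on $\{\rho<c\}$, hence uniformly on compact subsets of this set.
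\end{proof}

The following estimate is the link between positivity and complex analysis. Functionals on $\R[V]$ are extended $\C$-linearly.

\begin{prop}\label{cont}
Let $R>0$, and let $L$ be a linear functional on $\R[V]$ with
\[
L(f^2)\ge0\quad\text{and}\quad L\bigl((R|s|^2-|t|^2)f^2\bigr)\ge0\qquad(f\in\R[V]),
\]
where $|s|^2$ and $|t|^2$ stand for $\sum s_j^2$ and $\sum t_i^2$. Then for $n\ge n_0$ the seminorm $\|f\|_L=L(f\bar f)^{1/2}$ is continuous on $\Gamma_n$ in the topology of $\scrH_n$.
\end{prop}

\begin{proof}
The hypothesis gives $\|t_if\|_L\le\sqrt R\sum_j\|s_jf\|_L$ for $f\in\C[V]$. So there is a constant $b>0$ with
\begin{equation}\label{trade}
\Bigl\|\sum_it_if_i\Bigr\|_L\le b\max_{i,j}\|s_jf_i\|_L\qquad(f_i\in\C[V]).
\end{equation}
Choose $c$ such that the compact set $K_0=\{\beta\le16b\}$ lies in $\{\rho<c\}$, and put $K=\{\rho\le c\}$. The maximum of two weights is a weight. Proposition \ref{weights} therefore gives an increasing sequence of weights $\psi_k$, with slopes tending to infinity, that vanish on $K$ and tend to $+\infty$ outside $K$. Write $\|\cdot\|_k=\|\cdot\|_{\psi_k}$ and
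\[
N_k=\max\{\|f\|_L\colon f\in\Gamma_n,\ \|f\|_k\le1\}.
\]
The maximum exists because it is taken in a finite-dimensional space. We show that a subsequence of $(N_k)$ is bounded.

Let $f$ attain $N_k$. By \ref{L2}(b) we can write $f=\sum t_if_i$ with $\bigl\||t|f_i\bigr\|_k\le\sqrt3$. The functions $s_jf_i$, among them the $f_i$, have finite norm, so they lie in $\Gamma_n$. By \eqref{trade}, one of the functions $bs_jf_i$, call it $g_k$, satisfies
\[
\|g_k\|_L\ge N_k,\qquad\|\beta g_k\|_k\le2b.
\]
The $g_k$ are bounded in $L^2$ on $K$. By Montel's theorem we may pass to a subsequence that converges uniformly on $K_0$. Let $l\ge k$. Outside $K_0$, each of $g_k$ and $g_l$ has $\|\cdot\|_l$-norm at most $2b/16b=\frac18$, since $\psi_l\ge\psi_k$. Hence, if $k$ is fixed sufficiently large, then $\|g_l-g_k\|_l\le\frac12$ for all $l\ge k$. It follows that
\[
N_l\le\|g_l\|_L\le\|g_k\|_L+\tfrac12N_l,
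\]
so $N_l\le N:=2\|g_k\|_L$. For $f\in\Gamma_n$, dominated convergence now gives
\[
\|f\|_L^2\le N^2\lim_l\|f\|_l^2=N^2\int_K|f|^2|s|^{-2n}\beta^{-8}e^{-g_0}.\qedhere
\]
\end{proof}

\section{A fibre theorem and the moment problem in the plane}

In the situation of \ref{setup}, let $E$ be as in Corollary \ref{stein} and put $Z=E\cap V$. This is a curve defined over $\R$, possibly empty.

\begin{thm}\label{fibre}
Let $V$ be a surface of tree type, and let $S\subset V(\R)$ be regular. Assume that $B_V(S)=\R$ and that $A_D$ is not negative definite. Let $\pi\colon V'\to V$ be a morphism of affine $\R$-varieties, and let $T\subset\R[V']$ be a finitely generated preordering with $\pi(S(T))\subset S$. Then $T$ has \textup{(SMP)} if and only if its restrictions to $\pi^{-1}(Z)$ and to all fibres $\pi^{-1}(x)$, $x\in S$, have \textup{(SMP)}.
\end{thm}

\begin{proof}
Necessity is \ref{basics}(b). For the converse we suppress $\pi^*$ from the notation.

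\emph{Step 1: Extension.} Choose $R$ such that $g=R\sum s_j^2-\sum t_i^2$ is strictly positive on $S$. The Positivstellensatz gives $p,q\in T$ with $pg=1+q$, whence $(1+q)g=pg^2\in T$. For $L\in T^\vee$, Proposition \ref{cont} thus applies to $L'(f)=L((1+q)f)$, and
\[
|L(f)|^2\le L(1)L(f\bar f)\le L(1)\|f\|_{L'}^2\qquad(f\in\C[V]).
\]
By Proposition \ref{dense}, the restriction of $L$ to $\R[V]$ extends uniquely to a functional on $\scrH$ that is continuous on each $\scrH_n$. Every $b\in\R[V']$ is a difference of two squares, so the same holds for $f\mapsto L(bf)$. This defines $L(bf)$ for $f\in\scrH$. For real $f\in\scrH$, continuity shows that $L(bf)^2\le L(b^2)L(f^2)$, and that $L(bf^2)\ge0$ if $b\in T$.

\emph{Step 2: Holomorphic functions act boundedly.} We argue as in \cite{sm1}. Let $h\in\scrH_0$ be real. By continuity on $\scrH_0$ there are $C,M>0$ with $L(h^{2k})\le CM^{2k}$ for all $k$. For $b\in T$, the sequence $L(bh^k)$ is positive semidefinite and bounded in absolute value by $(CL(b^2))^{1/2}M^k$. So it is the moment sequence of a measure on $[-M,M]$. Hence both functionals $b\mapsto L(b(M\pm h))$ lie in $T^\vee$.

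\emph{Step 3: Extreme rays.} Assume that $L$ spans an extreme ray of $T^\vee$. The two functionals of Step 2 add up to $2ML$, so they are multiples of $L$. Thus there is $\lambda\in\R$ with $L(hf)=\lambda L(f)$ for all $f\in\R[V]$, and by continuity for all $f\in\scrH$.

Apply this to the real and imaginary parts, with respect to the real structure of $\scrH_0$, of the components of the map in Corollary \ref{stein}. We get a tuple $h=(h_i)$ of real elements of $\scrH_0$ and real numbers $\lambda=(\lambda_i)$ such that $L$ vanishes on $\sum(h_i-\lambda_i)\scrH$. The compact set $E_\lambda=\{h=\lambda\}$ is invariant under conjugation. It is empty, or a real point, or contained in $E$.

Let $f\in\R[V]$ vanish on $E_\lambda\cap V(\C)$. Choose $n\ge n_0$ so large that $f$, as a section of $\scrO(nA)$, also vanishes on $U\setminus V$. By the analytic Nullstellensatz, there is a power $N\ge2$ of $2$ such that $(|f|/|s|^n)^N\le C|h-\lambda|^4$ near $E_\lambda$. If $\chi$ is a convex function increasing fast enough, then
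\[
\int|f^N|^2\,|h-\lambda|^{-8}\,|s|^{-2nN}e^{-\chi(\rho)}<\infty.
\]
By \ref{L2}(b) we have $f^N=\sum(h_i-\lambda_i)f_i$, where the $f_i$ are holomorphic on $V(\C)$ and locally square integrable as sections of $\scrO(nNA)$ on $U(\C)$. So $f_i\in\scrH_{nN}$ and $L(f^N)=0$. By \ref{basics}(a), $L$ vanishes on the ideal of $\pi^{-1}(E_\lambda\cap V)$. Thus $L$ comes from a functional on $\pi^{-1}(Z)$, or on $\pi^{-1}(x)$ for a real point $x$, which must lie in $S$ since $L\ne0$. By hypothesis, $L$ is non-negative on $\scrP_{V'}(S(T))$.

\emph{Step 4.} We finish with Choquet's method of caps. Suppose that $L_0(f)<0$ for some $L_0\in T^\vee$ and $f\in\scrP_{V'}(S(T))$. Choose elements $p_k\in T$ spanning $\R[V']$, and numbers $\epsilon_k>0$ such that $\ell(L)=\sum\epsilon_kL(p_k)$ satisfies $\ell(L_0)\le1$. The convex set $\{L\in T^\vee\colon\ell(L)\le1\}$ is weakly compact, so it has an extreme point $L$ with $L(f)<0$. Since $\ell$ is additive, homogeneous and positive on $T^\vee\setminus\{0\}$, this $L$ spans an extreme ray. This contradicts Step~3.
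\end{proof}

\begin{thm}\label{main}
Let $V$ be the affine plane, or any surface of tree type. Let $T\subset\R[V]$ be a finitely generated preordering describing a regular set $S$. Then $T$ has \textup{(SMP)} if and only if
\begin{itemize}
\item[(i)] $\scrP_V(S)$ is not totally stable, and
\item[(ii)] $T|_C$ has \textup{(SMP)} for every curve $C\subset V$.
\end{itemize}
Condition \textup{(i)} holds if and only if $A_D$ is not negative definite. If \textup{(i)} holds and $B_V(S)=\R$, it suffices to check \textup{(ii)} for the curve $Z$, which does not depend on the description of $S$.
\end{thm}

\begin{proof}
If $A_D$ is negative definite, then (i) fails by \ref{compl}. Assume that it is not. If $B_V(S)\ne\R$, then (i) holds by \ref{basics}(c). If $B_V(S)=\R$, then $\scrH_0$ has infinite dimension by Corollary \ref{stein}, and so has $\Gamma_{n_0}$ by Proposition \ref{dense}. Each element of $\Gamma_{n_0}$ is bounded on $S$ by a multiple of $(\sum s_j^2)^{n_0}$, so (i) holds again by \ref{basics}(c).

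Conditions (i) and (ii) are necessary by Theorem \ref{sche} and \ref{basics}(b). Conversely, if $B_V(S)$ contains a non-constant function, its fibres are curves, and $T$ has (SMP) by Theorem \ref{schm}. If $B_V(S)=\R$, apply Theorem \ref{fibre} to the identity of $V$.
\end{proof}

\begin{example}\label{mnex}
The set of Mondal and Netzer \cite[Sect.~3]{mn} is
\[
S=\{x\ge1,\ 1\le f_1\le2\}\cup\{x\ge1,\ 1\le f_2\le2\}\subset\R^2,
\]
where $f_1=x^3y+x^6-x$ and $f_2=x^3y-x^6-x$. It is regular, has $B(S)=\R$, and is described by $x-1$ and $g=-(2-f_1)(f_1-1)(2-f_2)(f_2-1)$.

A compatible completion is computed in \cite[Example 4.4]{ps}. There $D$ is a connected tree of $14$ curves, and $A_D$ is negative semidefinite of corank one. So $Y=D$. The complement of $\A^2$ in $U$ consists of the affine parts of the last two exceptional curves, which are the lines $1/x=0$ in the charts with coordinates $(1/x,f_1)$ and $(1/x,f_2)$.

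We claim that $Z$ is empty. Suppose that $C\subset\C^2$ is a curve whose closure misses $Y$. On each branch of $C$ at infinity, $x$ tends to infinity and $f_1$ or $f_2$ stays bounded. So $C$ has an equation $y^d+p(x)y^{d-1}+\dots=0$ with $d\ge1$, and for $x\to\infty$ all its roots have the form
\[
y=\pm x^3+x^{-2}+O(|x|^{-3}).
\]
Adding them gives $-p(x)=jx^3+dx^{-2}+O(|x|^{-3})$ with $j\in\Z$. This is impossible for a polynomial $p$.

By Theorem \ref{main}, every finitely generated preordering describing $S$ has (SMP). Explicitly, a linear functional $L$ on $\R[x,y]$ is given by a measure on $S$ if and only if
\[
L(f^2),\quad L((x-1)f^2),\quad L(gf^2),\quad L((x-1)gf^2)
\]
are non-negative for all $f\in\R[x,y]$.
\end{example}

\begin{cor}\label{alldim}
For every $n\ge2$ there is a regular basic closed set in $\R^n$ that carries no non-constant bounded polynomial and whose moment problem is finitely solvable.
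\end{cor}

\begin{proof}
Write $n=2k+e$ with $e\in\{0,1\}$, and take $S^k\times\R^e$ with $S$ as in Example \ref{mnex}. A bounded polynomial is constant in each factor separately, hence constant. Consider the preordering generated by the polynomials $x-1$ and $g$ of the $k$ factors. Theorem \ref{fibre}, applied to the first projection, reduces (SMP) from $k$ to $k-1$. For $k=0$ we have a point, or the line with the sums of squares, and (SMP) holds.
\end{proof}

\section{A third obstruction in dimension three}

We now show that Theorem \ref{main} does not extend to $\R^3$, even if total stability is excluded on all subvarieties.

\begin{thm}\label{counter}
There is a regular basic closed set $S\subset\R^3$ with the following properties.
\begin{itemize}
\item[(a)] Every finitely generated preordering describing $S$ has \textup{(SMP)} on every curve.
\item[(b)] If $V'\subset\A^3$ is irreducible of positive dimension and $S\cap V'$ is Zariski dense in $V'$, then $\scrP_{V'}(S\cap V')$ is not totally stable.
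\item[(c)] The moment problem for $S$ is not finitely solvable.
\end{itemize}
\end{thm}

The proof will also show that Theorem \ref{main} fails on a non-singular surface which is not of tree type.

\begin{lab}
Let $\alpha=(\sqrt5-1)/2$ and $\lambda=e^{2\pi i\alpha}$. Consider the real elliptic curve $\mathcal E=\C/(\Z+i\Z)$ with coordinate $\zeta$. The affine curve $\mathcal E^\circ=\mathcal E\setminus\{0,\alpha\}$ is isomorphic to a plane curve $p=0$, where $p=x_2^2-q(x_1)$ with a quartic $q$. Let $V=\mathcal E^\circ\times\A^1\subset\A^3$, with third coordinate $z$.

Let $\theta$ be the odd Jacobi theta function of the lattice, real on $\R$. Put
\[
\phi(\zeta)=\theta(\zeta-\alpha)/\theta(\zeta),\qquad\Theta(\zeta)=\theta(\zeta)\theta(\zeta-\alpha),\qquad y=\phi(\zeta)z.
\]
Both $\phi$ and $\Theta$ have period $1$. Moreover $\phi(\zeta+i)=\lambda\phi(\zeta)$ and $\Theta(\zeta+i)=\kappa e^{-4\pi i\zeta}\Theta(\zeta)$ with a constant $\kappa\ne0$. The quotient $U$ of $\C^2$ by $(\zeta,y)\sim(\zeta+1,y)\sim(\zeta+i,\lambda y)$ is the total space of the line bundle of the divisor $(\alpha)-(0)$, which has degree zero and infinite order. It contains $V$ as the complement of two fibres, and $|y|$ is a proper function on $U$.

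Let $a,b\in\R[x_1,x_2]$ be polynomials of the form $1+f^2$ that restrict to $1+\wp(\zeta)^2$ and $1+\wp(\zeta-\alpha)^2$. Then $a/b$ is comparable to $|\phi|^4$ on $\mathcal E^\circ(\R)$. Define
\[
S=\bigl\{(1+x_1^2+x_2^2+z^2)p^2\le c_0,\quad c_1b\le az^4\le c_2b\bigr\}\subset\R^3.
\]
By Sard's theorem we can choose $c_0>0$, a small $c_1>0$ and a large $c_2$ such that $S$ is a manifold with corners, hence regular. The set $S\cap V$ is regular in $V(\R)$. On it, $|y|$ is bounded and bounded away from zero, and it contains
\[
S_0=\{(\zeta,y)\in V(\C)\colon\zeta\in\R,\ e^{-1}<y<e\}.
\]
Put $\Omega=\{e^{-1}<|y|<e\}\subset V(\C)$. A holomorphic map from $\Omega$ to a complex Hilbert space will be called \emph{tame} if it has at most poles along the two missing fibres.
\end{lab}

\begin{lem}\label{bpe}
Fix $n\ge1$. For tame maps $H$ with $|\Theta|^n\|H\|\le1$ on $S_0$, the maps $\Theta^nH$ are holomorphic and locally uniformly bounded on $\C\times\{e^{-1}<|y|<e\}$.
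\end{lem}

\begin{proof}
If $\Theta^nH$ had a pole, its leading coefficient would vanish for real $y>0$, hence identically. So we can expand $\Theta^nH=\sum_{m\in\Z}G_m(y)e^{2\pi im\zeta}$, with $\|G_m\|\le1$ on the interval $(e^{-1},e)$. The transformation rule of $\Theta$ gives
\begin{equation}\label{rec}
G_m(\lambda y)=\kappa^ne^{2\pi m}G_{m+2n}(y).
\end{equation}
By \eqref{rec}, a bound for $G_0,\dots,G_{2n-1}$ on a circle implies a bound $Ce^{-cm^2}$ for all $G_m$ on that circle. So it suffices to treat $0\le m<2n$. Again by \eqref{rec}, the subharmonic function $v=\log^+\|G_m\|$ is at most $C(1+j^2)$ on the ray through $\lambda^j$.

We use an iteration in the style of Domar. Fix $0<\delta<\frac12$, and let $M_k$ be the maximum of $v$ on the annulus $|\log|y||\le1-\delta-2^{-k}\delta$. The sequence $(M_k)$ is bounded. Since $\alpha$ has bounded partial quotients, the rays through $\lambda^0,\dots,\lambda^J$ leave gaps of angle at most $C/J$. In the coordinate $\log y$, a point of the $k$-th annulus therefore lies halfway along a rectangle of length $2^{-k}\delta$ and width at most $C/J$, contained in the next annulus, whose long sides lie on these rays. For $J=C_\delta2^k$ with $C_\delta$ large, the short sides have harmonic measure at most $\frac18$. Hence
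\[
M_k\le C'4^k+\tfrac18M_{k+1},
\]
where $C'$ depends only on $\delta$ and $n$. Iterating gives $M_0\le2C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The polynomials $p,px_1,px_2,pz$ are bounded on $S$, and their non-empty common fibres are $V$ and single points. By Theorem \ref{schm} and \ref{basics}, it suffices to prove all three statements for $S\cap V$ inside $V$.

(a) By \ref{basics}(a) we need only consider curves $C\subset V$ that do not contain the zero section $z=0$. The zero section is the only complete curve in $U$. Indeed, the line bundle would become trivial on the normalization of any other one, and taking norms would show that it has finite order. So the closure of $C$ in $U$ is affine. The set $S\cap C$ is relatively compact in it, so $B_C(S\cap C)$ separates points. Now apply Theorem \ref{schm}.

(b) For curves this follows from the preceding argument and \ref{basics}(c). For $V$ itself, choose by Riemann--Roch real functions $a_k\ne0$ on $\mathcal E$ with $\operatorname{div}(a_k)\ge k(\alpha)-(k+1)(0)$. The elements $a_kz^k$ of $\R[V]$ are linearly independent, and $|a_kz^k|=|a_k\phi^{-k}||y|^k\le C_ka$ on $S\cap V$. So \ref{basics}(c) applies again.

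(c) Suppose that $1=g_0,g_1,\dots,g_r\in\scrP_V(S\cap V)$ are non-zero and generate a quadratic module that is dense in $\scrP_V(S\cap V)$, in the finest locally convex topology. Let $\mathcal Q$ be the convex cone of all $f\in\R[V]$ for which there are tame maps $H_i$ with
\[
f=\sum_i\|H_i\|^2/g_i\quad\text{on }S_0\cap\{g_1\cdots g_r\ne0\}.
\]
It contains the quadratic module, since $g_ih^2=(g_ih)^2/g_i$.

Let $f$ range over a bounded subset of $\mathcal Q$ in a finite-dimensional space. Then $\|H_i\|^2\le g_if\le C|\Theta|^{-2n}$ on $S_0$, with fixed $C$ and $n$. By Lemma \ref{bpe}, the maps $\Theta^nH_i$ are locally uniformly bounded. By Montel's theorem, any sequence of the kernels $\langle H_i(\xi),H_i(\xi')\rangle$ has a convergent subsequence. Its limit is again the kernel of a tame map, with values in the associated reproducing kernel Hilbert space. So $\mathcal Q$ has closed intersection with every finite-dimensional subspace. As $\R[V]$ has countable dimension, $\mathcal Q$ is closed \cite[Sect.~3.6]{ma}. Hence $\mathcal Q$ contains $\scrP_V(S\cap V)$.

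We conclude with a rescaling argument in the spirit of \cite{sc2}. Choose a point of $S_0$ at which all $g_i$ are positive, and local coordinates $\xi=(\xi_1,\xi_2)$ from $\R[V]$ centred there. The Motzkin polynomials
\[
f_\epsilon=\xi_1^4\xi_2^2+\xi_1^2\xi_2^4-3\epsilon^2\xi_1^2\xi_2^2+\epsilon^6\qquad(0<\epsilon\le1)
\]
are non-negative, so they lie in $\mathcal Q$. Thus $f_\epsilon=\|K_\epsilon\|^2$ for real $\xi$ near $0$, where the maps $K_\epsilon=(H_i/\sqrt{g_i})_i$ are holomorphic and uniformly bounded on a fixed polydisc. By Cauchy's estimates,
\[
\epsilon^{-3}K_\epsilon(\epsilon\xi)=P_\epsilon(\xi)+O(\epsilon)
\]
locally uniformly in $\xi$, with polynomial maps $P_\epsilon$ of degree at most $3$. Since $\epsilon^{-6}f_\epsilon(\epsilon\xi)=f_1(\xi)$, we get $\|P_\epsilon\|^2\to f_1$ on $\R^2$. Each $\|P_\epsilon\|^2$ is a sum of squares of real polynomials of degree at most $3$, and these sums form a closed cone. But the Motzkin polynomial $f_1$ is not a sum of squares, a contradiction.
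\end{proof}

\end{document}
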